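# Nonlinear Mechanical First Law of Black Hole Spacetimes with Cosmological Constant and the Rigidity of Schwarzschild–de Sitter Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mechanical first law (MFL) of Urano, Tomimatsu and Saida expresses the mass of Schwarzschild–de Sitter (SdS) spacetime as a function $U(S,V)$ of the total horizon entropy and the volume between the horizons. We prove that this law is the equality case of a sharp inequality $M\ge U(S,V)$, valid for time-symmetric initial data with non-negative energy density. No spatial symmetry, Killing vector or smallness condition is assumed. The cosmological horizon is defined as the minimal surface of least area outside the black holes. In terms of the horizon areas, the inequality reads $A_b+A_c+\sqrt{A_bA_c}\le 12\pi/\Lambda$, and equality holds only if the region between the horizons is SdS. For the proof we extend the weak inverse mean curvature flow so that it runs in a closed space until its area reaches the min-max width. It follows that SdS has the largest total horizon entropy at given mass and $\Lambda$.

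## 1. Introduction

When $\Lambda>0$, a black hole horizon is accompanied by a cosmological horizon of a different temperature. Urano, Tomimatsu and Saida [1] combined the two horizons of SdS spacetime into a single law. Let $r_b<r_c$ be the positive roots of $f(r)=1-2M/r-\Lambda r^2/3$, and put

$$S=\pi(r_b^2+r_c^2),\qquad V=\frac{4\pi}{3}(r_c^3-r_b^3),\qquad U(S,V)=\frac{r_br_c(r_b+r_c)}{2(r_b^2+r_br_c+r_c^2)}. \tag{1.1}$$

The pair $(S,V)$ determines $(r_b,r_c)$, and their MFL is

$$M=U(S,V),\qquad dU=T_{\rm eff}\,dS-p_{\rm eff}\,dV,\qquad T_{\rm eff}>0,\quad p_{\rm eff}>0. \tag{1.2}$$

Equation (1.2) compares one SdS spacetime with another, and [1] left open whether $S$ is a true entropy. In thermodynamics, the function $U(S,V)$ is also the least energy of *all* states with given $S$ and $V$. Our aim is to prove this property for the two-horizon system.

We consider a smooth, oriented, time-symmetric slice, whose scalar curvature is $R=2\Lambda+16\pi\rho$ with $\rho\ge0$. Let $X$ be a compact connected domain in it with the following properties.

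- **(H1)** $\partial X$ consists of $n\ge1$ strictly stable minimal surfaces $\Sigma_1,\dots,\Sigma_n$.
- **(H2)** The interior of $X$ contains no closed embedded stable minimal surface.

Thus the $\Sigma_j$ are non-degenerate, outermost black hole horizons. We choose any one of them and call it $\Sigma_b$. No Killing vector is available to locate the other horizon, so we adopt the following definition.

> **Working Definition (Least Area).** A cosmological horizon is a closed embedded minimal surface in the interior of $X$ that has the least area among all such surfaces.

Write the two horizon areas as $A_b=4\pi r_b^2$ and $A_c=4\pi r_c^2$, and define $S$, $V$ and $U$ by (1.1). The Hawking masses of the horizons are

$$M_b=\frac{r_b}{2}-\frac{\Lambda r_b^3}{6},\qquad M_c=\frac{r_c}{2}-\frac{\Lambda r_c^3}{6}.$$

In SdS both equal $M$.

> **Theorem.** Assume (H1) and (H2).
>
> (a) A cosmological horizon exists, $r_c>r_b$, and
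> $$M_c\ \ge\ M_b\ \ge\ U(S,V). \tag{1.3}$$
> Each of these two inequalities is equivalent to
> $$A_b+A_c+\sqrt{A_bA_c}\ \le\ \frac{12\pi}{\Lambda}. \tag{1.4}$$
>
> (b) Equality holds if and only if $\Sigma_b$ and some cosmological horizon bound a part of $X$ isometric to the static slice $r_b\le r\le r_c$ of SdS.
>
> (c) For every SdS spacetime with $M>0$ and $9M^2\Lambda<1$, the domain between two consecutive black hole horizons satisfies (H1) and (H2), and the usual cosmological horizon has least area. Hence equality is attained for every such mass.

The thermodynamic literature treats exact solutions and their linear perturbations. It includes separate laws for each horizon [2], laws with rotation and charge [3], the Iyer–Wald formalism with variable couplings [4], and effective laws for a general class of static spherical metrics [5].

Among nonlinear results, the closest is that of Maeda, Koike, Narita and Ishibashi [6], where the expression (1.4) already appears. They obtained it for the late-time limits of event horizon areas, without an equality statement. Their proof assumes cosmic censorship and further global conditions, including the existence of suitable smooth foliations of null hypersurfaces. On a single slice, it is known that $A_b\le4\pi/\Lambda$ [7]. Marques and Neves [8], [9, Proposition 5.1] find, for generic metrics, an interior minimal surface of area at most $12\pi/\Lambda$. These two bounds give $A_b+A_c\le16\pi/\Lambda$. Inequality (1.4) lowers this to $12\pi/\Lambda$ and gives the optimal bound on $A_c$ for each $A_b$. Other sharp comparisons with SdS concern static vacuum metrics [10] or a neighbourhood of the black hole horizon [11].

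Some rule for selecting the cosmological horizon is necessary. The deformations in [12, 13] show that the expected rigidity fails for an arbitrary outer minimal boundary. Agostiniani, Borghini and Mazzieri [14] explain that the direct argument by Hawking mass and inverse mean curvature flow (IMCF) then breaks down, and they prove a Penrose-type inequality for a new mass invariant instead. We keep the Hawking mass and modify the flow. We do not require the flow to land on the cosmological horizon. We require only that its area reach $A_c$.

We use the Geroch monotonicity [15], the weak IMCF of Huisken and Ilmanen [16], and Song's min-max theorem [17]. We also borrow the conical cut-off of [16, 18], cut-and-paste of sweepouts as in [19], eigenfunction collars as in [20], and the relation between width and least area as in [8, 21]. The new ingredient is a rule for the jumps of the flow, which lets it continue up to the width while remaining connected.

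Section 2 constructs this flow in a general closed manifold. Section 3 applies it to prove the Theorem. Section 4 discusses the first and second laws. We set $c=\hbar=G=k_B=1$.

## 2. Inverse mean curvature flow below the width

### 2.1. Conventions and quoted results

Let $N$ be a closed connected Riemannian 3-manifold. A *set* is a set of finite perimeter, taken up to null sets, with volume $|E|$ and perimeter $P(E)$. A *region* is an open set with $C^1$ boundary. We often use

$$P(E\cap F)+P(E\cup F)\le P(E)+P(F). \tag{2.1}$$

A *path* is a family of sets, parametrized by $[0,1]$ and continuous in $L^1$, whose perimeter in balls of radius $d$ tends to zero uniformly as $d\to0$. Its *height* is the supremum of $P$ along it. A *sweepout* is a path from $\emptyset$ to $N$. For a surface, $h$, $H$ and $K$ denote the second fundamental form, the mean curvature and the Gauss curvature.

We quote the following from [16]; see also [18, Section 2]. Let $\Omega$ be a smooth precompact region in a complete connected manifold with conical ends. There is a proper locally Lipschitz function $u$ with $\Omega=\{u<0\}$ such that each $E_t=\{u<t\}$, $t>0$, minimizes

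$$J_u(G)=P(G)-\int_{G\setminus\Omega}|\nabla u|$$

under compactly supported changes with $G\supset\Omega$. This is the *weak flow* from $\Omega$. Put $E_t^+=\operatorname{int}\{u\le t\}$, $\Sigma_t=\partial E_t$ and $\Sigma_t^+=\partial E_t^+$. Suppose that $\Omega$ is connected and *outward minimizing*, meaning that no precompact superset has smaller perimeter. Then the following hold.

- **(F1)** $E_t$ is connected. The surfaces $\Sigma_t$ and $\Sigma_t^+$ are $C^1$ with bounded weak mean curvature, and $H=0$ on $\Sigma_t^+\setminus\Sigma_t$. In $C^1$, $\Sigma_{t'}\to\Sigma_t$ as $t'\uparrow t$, and $\Sigma_{t'}\to\Sigma_t^+$ as $t'\downarrow t$.
- **(F2)** $E_t$ is outward minimizing, $E_t^+$ is strictly so, and $P(E_t)=P(E_t^+)=e^tP(\Omega)$.
- **(F3)** Two weak flows from $\Omega$, proper or not, have the same $E_t$ as long as both sets are precompact.
- **(F4)** The quantity $W(t)=\int_{\Sigma_t}H^2$ satisfies, for $0\le t_1<t_2$,

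$$W(t_2)\le W(t_1)+\int_{t_1}^{t_2}\Big[4\pi\chi(\Sigma_t)-\int_{\Sigma_t}\Big(\frac{2|\nabla H|^2}{H^2}+|\mathring h|^2+R+\frac{H^2}{2}\Big)\Big]dt. \tag{2.2}$$

Here $\chi$ is the Euler characteristic and $\mathring h$ is the trace-free part of $h$.

We also use Simon's monotonicity inequality [22]. For a closed surface $\Sigma$, a point $x\in\Sigma$ and small $d$,

$$d^{-2}\operatorname{area}(\Sigma\cap B_d(x))+\int_{\Sigma\cap B_d(x)}H^2\ge c>0.$$

Apply it to a maximal disjoint family of such balls. It shows that $\Sigma$ is covered by at most $Cd^{-2}$ balls of radius $2d$. Hence

$$|\{\operatorname{dist}(\cdot,\Sigma)<d\}|\le Cd,\qquad \operatorname{diam}\Sigma\le C\ \text{ if $\Sigma$ is connected}. \tag{2.3}$$

The constant $C$ depends only on the local geometry of $N$ and on upper bounds for the area and for $\int H^2$.

### 2.2. Accessible sets

In a closed manifold the ordinary weak flow would jump at once to all of $N$. To restrict its jumps, we start from a standard type of interpolation lemma (compare [19]).

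**Lemma 1.** *For each $\eta>0$ there is $\delta>0$ such that any sets $E,F$ with $|E\triangle F|\le\delta$ are joined inside $E\cup F$ by a path of height at most $\max\{P(E),P(F)\}+\eta$.*

*Proof.* Cover $N$ by $k$ balls $B_d(x_i)$. By the coarea formula, we can enlarge each radius to a value in $(d,2d)$ such that the boundary sphere carries no perimeter of $E$ or $F$ and meets $E\triangle F$ in area at most $2\delta/d$. Let $Q_i$ be the $i$-th enlarged ball minus the earlier ones.

Replace $E$ by $F$ in one cell at a time, treating first the cells with $P(F;Q_i)\le P(E;Q_i)$. The total perimeter inside the cells first decreases from $P(E)$ and then increases to $P(F)$. The cell walls add at most $2k\delta/d$.

To make each replacement continuous, delete a ball about $x_i$ whose radius grows from $0$ to $2d$, make the replacement, and shrink the ball again. This adds at most $Cd^2$ and does not concentrate perimeter. Choose first $d$ and then $\delta$ small. ∎

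Now fix a number $A_*>0$ such that **every sweepout of $N$ has height at least $A_*$**. We make two definitions.

- A set $F$ is *accessible* if it is joined to $\emptyset$ by a path of subsets of $F$ with height less than $A_*$.
- An accessible set $E$ is *tight* if $P(E)\le P(F)$ for every accessible $F\supset E$.

In particular, $N$ is not accessible. For $a<A_*$, let $\delta$ be given by Lemma 1 with $\eta<A_*-a$. Three rules follow.

**(R1)** *If $F$ is accessible, $F\subset G$, $|G\setminus F|\le\delta$ and $P(F),P(G)\le a$, then $G$ is accessible.* This is immediate from Lemma 1.

**(R2)** *If $F$ is accessible and $P(G)\le P(G\cup G')$ for all $G'\subset F$, then $F\cap G$ is accessible and $P(F\cap G)\le P(F)$.* Indeed, (2.1) gives $P(G'\cap G)\le P(G')$, so we may intersect the path to $F$ with $G$.

**(R3)** *If $E$ is tight, $F$ is accessible and $E\subset G\subset F$, then $P(G)\ge P(E)$.* Indeed, a set of least perimeter between $E$ and $F$ is accessible by (R2).

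The next lemma supplies the target of a jump.

**Lemma 2.** *Let $E$ be tight, with $P(E)<a<A_*$.*

*(i) Any accessible sets $F_k\supset E$ with $P(F_k)\to P(E)$ have a subsequence converging in $L^1$ to an accessible set of perimeter $P(E)$.*

*(ii) Among the accessible supersets of $E$ with perimeter $P(E)$, there is one of largest volume. This set $F$ satisfies*

$$P(G)\ge P(G\cap F)\quad\text{whenever }|G\setminus F|\le\delta, \tag{2.4}$$

*with strict inequality unless $G\subset F$.*

*Proof.* (i) By compactness we may assume $F_k\to F$, with $P(F)\le P(E)$ and $P(F_k)\le a$. By (R1) and tightness, every superset of $F_k$ that adds volume at most $\delta$ has perimeter at least $P(E)$. Let $G\supset F$ with $|G\setminus F|\le\delta/2$. For large $k$, (2.1) gives

$$P(G)\ge P(G\cup F_k)+P(G\cap F_k)-P(F_k)\ge P(E)+P(G\cap F_k)-P(F_k).$$

Since $G\cap F_k\to F$, lower semicontinuity yields $P(G)\ge P(F)$. Therefore (R2) shows that $F_k\cap F$ is accessible for large $k$, with perimeter at most $a$. By (R1), $F$ is accessible. Tightness gives $P(F)=P(E)$.

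(ii) Existence follows from (i). If $0<|G\setminus F|\le\delta$, then $P(G\cup F)>P(F)$. Otherwise (R1) and tightness would make $G\cup F$ a competitor of larger volume. Now apply (2.1). ∎

### 2.3. Continuation of the flow

Let $\Omega$ be a smooth, connected, tight region with minimal boundary, and put $T_*=\log(A_*/P(\Omega))$. A *tight flow* on $[0,T)$ is a family of tight regions $E_t\subset N$ with $E_0=\Omega$ and the following property. For each $\tau<T$, some neighbourhood of $\overline{E_\tau}$ embeds isometrically in a complete 3-manifold with conical ends, in which $\Omega$ is outward minimizing and $(E_t)_{t\le\tau}$ is the beginning of the weak flow. Thus (F1)–(F4) apply to it.

If the surfaces $\Sigma_t$ are connected, then $\chi\le2$, and (2.2) gives

$$W(t)\le\big(8\pi+A_*\max_N|R|\big)T_*. \tag{2.5}$$

**Proposition.** *Suppose that every tight flow from $\Omega$ has connected surfaces $\Sigma_t$. Then a tight flow exists on $[0,T_*)$.*

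*Proof.* The union of a chain of tight flows is a tight flow. By Zorn's lemma, it suffices to extend a tight flow on $[0,T)$ when $T<T_*$. The case $T=0$ starts the flow. Put $E=\Omega\cup\bigcup_{t<T}E_t$ and $A=e^TP(\Omega)$, and fix $a\in(A,A_*)$.

*The limit is tight.* Lower semicontinuity gives $P(E)\le A$, so $E$ is accessible by (R1). An accessible superset of $E$ contains every $E_t$, so its perimeter is at least $A$. Hence $E$ is tight and $P(E)=A$. Let $F$ be given by Lemma 2(ii).

*An auxiliary manifold.* By (2.5) and (2.3), the $d$-neighbourhood of $E_t$ exceeds $E_t$ by volume at most $Cd$, uniformly in $t$. Hence $|\overline E\setminus E|=0$. Outside $\overline E$, the set $F$ locally minimizes perimeter by (2.4) and (R3), so its boundary is smooth there. Thus $F$ agrees up to a null set with a compact set $Z\supset\overline E$. Since $N$ is not accessible, $Z\ne N$.

Choose a smooth region $D\supset Z$ with $\overline D\ne N$ and $|D\setminus F|\le\delta$. We may take $D$ connected, because deleting a part of $F$ in a component that misses $E$ would lower $P(F)$, contrary to (R3). Enlarge the metric near $\partial D$ so that $D$ becomes complete with conical ends, leaving it unchanged near $Z$. Denote the new perimeter by $\tilde P\ge P$.

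For every tight $E'\subset F$ and every precompact $G\supset E'$ in $D$, (2.4) and (R3) give

$$\tilde P(G)\ge P(G\cap F)\ge P(E'), \tag{2.6}$$

where the first inequality is strict unless $G\subset F$. So $\Omega$ and all the $E_\tau$ are outward minimizing in $D$. Let $\tilde E_t$ be the weak flow from $\Omega$ in $D$.

*The new flow extends the old one.* Fix $\tau<T$, and let $u$ define the old flow up to time $\tau$. Extend $v=\min(u,\tau)$ to $D$ by the constant $\tau$. For $0<t\le\tau$ and precompact $G\supset\Omega$, outward minimality of $E_\tau$ and (2.1) give

$$J_v(G)\ge J_u(G\cap E_\tau)\ge J_u(E_t)=J_v(E_t).$$

For $t>\tau$ the sublevel set of $v$ is all of $D$, which minimizes trivially. Hence $v$ is a weak flow in $D$, and (F3) gives $\tilde E_t=E_t$ for all $t<T$.

It follows that $\tilde E_T=E$ and $\tilde P(\tilde E_T^+)=A$. By (2.6), $\tilde E_T^+\subset F$, and strict outward minimality gives $\tilde E_T^+=F$. By (F1), $\tilde E_t$ lies in any prescribed neighbourhood of $Z$ when $t>T$ is close to $T$. For these $t$ the metric near $\tilde E_t$ is the original one, and $\tilde E_t$ is accessible by (R1).

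*The new sets are tight.* Suppose instead that there are $t_k\downarrow T$ and accessible $F_k\supset\tilde E_{t_k}$ with $P(F_k)<P(\tilde E_{t_k})$. Then $P(F_k)\to A$. By Lemma 2(i) and the maximality of $|F|$, a subsequence converges to $F$.

Let $Z_d$ be the $d$-neighbourhood of $Z$, and fix $d_1$ such that $\overline{Z_{2d_1}}$ lies in the unchanged part of $D$. For large $k$ we have $\tilde E_{t_k}\subset Z_{d_1}$. Put $y(d)=|F_k\setminus Z_d|$. For almost every $d\in(d_1,2d_1)$,

$$P(F_k\cap Z_d)+P(F_k\setminus Z_d)=P(F_k)-2y'(d).$$

By (F2), $P(F_k\cap Z_d)\ge P(\tilde E_{t_k})>P(F_k)$. The isoperimetric inequality for small volumes then gives $-2y'>c\,y^{2/3}$. Integrating, $y(d_1)^{1/3}\ge c\,d_1/6$, which contradicts $F_k\to F$. ∎

## 3. Nonlinear mechanical first law

### 3.1. Preparations

**Min-max results.** For a compact 3-manifold $Y$, let $\omega(Y)$ be its first Almgren–Pitts width. It is the infimum of the largest area over non-contractible loops of relative mod 2 cycles without concentration of area. We use two known facts.

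- **(W1)** For closed $N$, every sweepout has height at least $\omega(N)$, and $\omega(Y)\le\omega(N)$ for compact domains $Y\subset N$ [23]. Moreover, $\omega(N)$ is a sum, with positive integer coefficients, of areas of closed embedded minimal surfaces [24, Proposition 2.2].
- **(W2)** Let $X_\ell$ be $X$ with the product cylinders $\partial X\times[0,\ell]$ attached. Under (H1), the limit $w=\lim_{\ell\to\infty}\omega(X_\ell)$ is a finite, non-empty sum of the same kind, and all its surfaces lie in the interior of $X$ [17, Theorem 10].

For now, let $A_c$ be the *infimum* of the areas of closed embedded minimal surfaces in the interior of $X$. It is positive by the monotonicity inequality, and $A_c\le w<\infty$ by (W2).

**The black hole horizons.** Let $A_j$ be the area of $\Sigma_j$. Let $\varphi>0$ and $\lambda>0$ be the first eigenfunction and eigenvalue of its stability operator. The Gauss equation gives

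$$K-\frac{\Delta\varphi}{\varphi}=\lambda+\frac{R+|h|^2}{2}>\Lambda. \tag{3.1}$$

Integration shows that $\Sigma_j$ is a sphere with $A_j<4\pi/\Lambda$, as in [7].

**Closing the slice.** Foliate the slice just outside $X$, beyond $\Sigma_j$, with initial normal speed $\varphi$. The metric takes the form $\alpha(s,x)^2ds^2+\gamma_s$ for $0\le s\le s_0$, with $\alpha(0,\cdot)=\varphi$. Its scalar curvature is

$$R=R_0-\frac{2\,\partial_sH}{\alpha}-|h|^2-H^2,\qquad R_0:=2K-\frac{2\Delta\alpha}{\alpha}.$$

At $s=0$ we have $\partial_sH=\lambda\varphi>0$, and $R_0>2\Lambda$ by (3.1). For small $s_0$, therefore, $H>0$ and $R_0>2\Lambda$ on $0<s\le s_0$.

Choose a smooth concave function $\sigma(s)\le s_0$ that agrees with $s$ to infinite order at $0$, has $0<\sigma'<1$ on $(0,s_1)$, and is constant for $s\ge s_1$. On $0\le s\le s_1+L$ use the metric $\alpha(\sigma(s),x)^2ds^2+\gamma_{\sigma(s)}$. Its scalar curvature is

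$$(1-\sigma'^2)R_0+\sigma'^2R-\frac{2\sigma''H}{\alpha}>2\Lambda\qquad(s>0). \tag{3.2}$$

For $s>s_1+L$ attach a *cap* that is independent of $L$. In it, deform $\alpha$ to $1$ and $\gamma$ to a round metric, while shrinking $\gamma$ so that its area element strictly decreases, and end with a Euclidean ball. No curvature condition is imposed on the cap.

Doing this for every $j$ gives a smooth closed manifold $N\supset X$. We call the attached balls *ends*, and write $\Omega$ for the end bounded by $\Sigma_b$. The local geometry of $N$ is bounded independently of $L$.

The surfaces $s={\rm const}$ are called *leaves*. With respect to $\partial_s$, they have $H>0$ for $0<s<s_1$ and $H<0$ in the cap. The *minimal leaves* are $\Sigma_j$ and the leaves with $s_1\le s\le s_1+L$. The latter have a common area $A_j'>A_j$.

Put $\varepsilon=\max_j(A_j'-A_j)$, which tends to zero with $s_0$. Let $\mathcal N$ be the set of combinations of the $A_j$ and $A_j'$ with non-negative integer coefficients. Only finitely many combinations of the $A_j$ lie below $A_c$. So for small $s_0$,

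$$\mathcal N\cap[A_c-\varepsilon,A_c)=\emptyset. \tag{3.3}$$

Every class in $H_2(X;\mathbb Z_2)$ has an area-minimizing representative, because $\partial X$ is a barrier. By (H2), this representative is a union of boundary spheres. Hence $H_2(N;\mathbb Z_2)=0$, and **every closed embedded surface separates $N$**.

**Lemma 3.** *For large $L$, every connected closed embedded minimal surface $\Gamma\subset N$ of area at most $2A_c$ lies in the interior of $X$ or is a minimal leaf.*

*Proof.* By (2.3), $\operatorname{diam}\Gamma$ is bounded independently of $L$. If $\Gamma$ meets a cap, it therefore lies in $\{s>s_1\}$. At the minimum of $s$, it touches from inside the boundary of a mean convex domain $\{s\ge{\rm const}\}$. By the maximum principle it is a minimal leaf, which is impossible since it meets the cap.

So $\Gamma$ avoids the caps. If it is not in the interior of $X$, the same argument at the maximum of $s$ shows that it is a minimal leaf. ∎

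### 3.2. Application of the flow to the two-horizon system

The proof of the Theorem has three steps.

- **Step 1:** Show that we may take $A_*=A_c$, and that a cosmological horizon exists.
- **Step 2:** Run the tight flow from $\Sigma_b$ and compare the Hawking masses.
- **Step 3:** Determine the equality case, and check that SdS attains it.

**Step 1.** Consider the map $X\cup\{s\le L\}\to X_{cL}$ that is the identity on $X$ and sends $(s,x)$ to $(cs,x)$. For a small $c>0$ independent of $L$, it does not increase area. Indeed, the area element of $\gamma_\sigma$ is at least that of $\gamma_0$, and the area components containing $\partial_s$ acquire a factor $O(c)$. By (W1) and (W2),

$$\liminf_{L\to\infty}\omega(N)\ge w\ge A_c. \tag{3.4}$$

If $\omega(N)<A_c$, then (W1) and Lemma 3 give $\omega(N)\in\mathcal N$, so $\omega(N)<A_c-\varepsilon$ by (3.3). For large $L$ this contradicts (3.4). Hence every sweepout has height at least $A_c$, and Section 2 applies with $A_*=A_c$.

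Call a region $O$ *mean convex* if enlarging it within a sufficiently small ball never lowers its perimeter. Examples are $N$ itself, the sets of a tight flow, and regions bounded by smooth minimal surfaces.

**Lemma 4.** *Let $I$ be $\emptyset$, $\Omega$ or $X$. Let $O$ be mean convex, and let $I\subset F\subset O$ with $P(F)\le2A_c$. For every $\eta>0$, a path inside $O$ of height at most $P(F)+\eta$ joins $F$ to a set $G$ bounded by minimal leaves, with $I\subset G\subset O$. Moreover $P(G)\le P(F)$, with equality only if $F$ is itself bounded by minimal leaves.*

*Proof.* The sets between $I$ and $O$ with perimeter at most $P(F)$ form a compact space in $L^1$. Consider those linked to $F$ within this space by finitely many steps of $L^1$-size less than $\delta$, where $\delta$ is given by Lemma 1. They form an open and closed subset. Let $G$ minimize $P$ on it. Lemma 1 provides the path.

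If $G'$ differs from $G$ only in a small ball, then (2.1) and the mean convexity of $O$ and $N\setminus I$ give

$$P(G')\ge P\big((G'\cup I)\cap O\big)\ge P(G).$$

So $G$ locally minimizes perimeter, and $\partial G$ is a smooth embedded minimal surface, possibly empty.

A component of $\partial G$ that meets $\partial I$ is some $\Sigma_j$, by the maximum principle. Any other component is stable. Otherwise, pushing it into $G$ along its first eigenfunction would lower $P$. By (H2) and Lemma 3, it is a minimal leaf.

Finally, if $P(G)=P(F)$, then $F$ is also a minimizer and the same reasoning applies to it. ∎

Such a set $G$ either misses $X$ or contains $X$. In the first case, it consists of slabs and balls in the ends. We remove these one at a time by moving the boundary leaf nearest to $X$ towards larger $s$. This joins $G$ to $\emptyset$ inside $G$. In the second case, the same operation on the complement joins $G$ to $N$. In both cases

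$$\text{height}\le P(G)+\varepsilon. \tag{3.5}$$

By (3.3), this height is less than $A_c$ whenever $P(G)<A_c$.

Now let $\Gamma$ be a connected closed embedded minimal surface in the interior of $X$, with area at most $2A_c$. Its two sides in $N$ are mean convex, and neither contains $X$. Apply Lemma 4 to each side $F$, with $I=\emptyset$, $O=F$ and $\eta=\varepsilon$, and then use (3.5). Taking complements along one of the two paths, we obtain a sweepout of height at most $\operatorname{area}(\Gamma)+\varepsilon$.

Thus $\omega(N)\le A_c+\varepsilon$ for large $L$. Since $\varepsilon$ can be arbitrarily small, (3.4) gives

$$w=A_c. \tag{3.6}$$

Each surface in (W2) has area at least $A_c$. So that sum has a single term with coefficient one, and this surface $\Sigma_c$ is a cosmological horizon.

Apply Lemma 4 once more, with $I=\Omega$ and with $F=O$ the side of $\Sigma_c$ containing $\Omega$. The resulting $G$ contains $\Omega$ and misses $X$, so $\Sigma_b\subset\partial G$. Hence $A_b\le P(G)<A_c$. The same holds for every $A_j$.

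**Step 2.** We first record three consequences of Lemma 4 and (3.5), taking $\eta$ small each time.

**(A)** *No accessible set $F$ contains $X$.* Otherwise, take $I=X$ and $O=N$. The paths $\emptyset\to F\to G\to N$ would form a sweepout of height less than $A_c$.

**(B)** *A mean convex region $F$ with $P(F)<A_c$ that does not contain $X$ is accessible.* Take $I=\emptyset$ and $O=F$.

**(C)** *$\Omega$ is tight.* It is accessible by (B). For an accessible $F\supset\Omega$, take $I=\Omega$ and $O=N$. As in (A), the resulting $G$ cannot contain $X$. So $\Sigma_b\subset\partial G$ and $P(F)\ge P(G)\ge A_b$.

Next we show that any tight flow from $\Omega$ has connected surfaces. By (A), some component $Q$ of $N\setminus\overline{E_t}$ meets $X$ in positive volume. The region $F=N\setminus\overline Q$ contains $E_t$ and is bounded by some of the components of $\Sigma_t$. It is mean convex, so it is accessible by (B). Tightness gives $P(F)\ge P(E_t)$, and therefore $\partial Q=\Sigma_t$. Both sides of $\Sigma_t$ are now connected. Since each component of $\Sigma_t$ separates $N$, there is only one component.

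The Proposition thus gives a tight flow whose area radius $r(t)=r_be^{t/2}$ increases from $r_b$ to $r_c$ as $t\to T_*$.

This flow avoids the caps when $L$ is large. By (2.5) and (2.3), $\operatorname{diam}\Sigma_t$ is bounded independently of $L$. If $\Sigma_t$ met a cap, it would lie entirely in an end other than $\Omega$. Then $E_t$ would contain $X$, contrary to (A). So $R\ge2\Lambda$ on every $\Sigma_t$.

Consider the Hawking mass

$$m(t)=\frac r2\Big(1-\frac{W(t)}{16\pi}-\frac{\Lambda r^2}{3}\Big).$$

Since $r'=r/2$, its distributional derivative is $m'=\frac{r}{32\pi}\big(8\pi-\tfrac12W-8\pi\Lambda r^2-W'\big)$. With (2.2) and $\chi\le2$, this gives

$$m(t_2)-m(t_1)\ge\int_{t_1}^{t_2}\frac{r}{32\pi}\int_{\Sigma_t}\Big(\frac{2|\nabla H|^2}{H^2}+|\mathring h|^2+R-2\Lambda\Big)dt\ \ge0. \tag{3.7}$$

We have $m(0)=M_b$, and $m(t)\le r/2-\Lambda r^3/6$, which tends to $M_c$ as $t\to T_*$. Using $dt=2\,dr/r$, we conclude that

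$$M_c-M_b\ \ge\ \mathcal E:=\int_{r_b}^{r_c}dr\int_{\Sigma_{t(r)}\cap X}\rho\ \ge 0. \tag{3.8}$$

Finally, direct substitution gives

$$M_c-M_b=\frac{r_c-r_b}{2}\Big[1-\frac\Lambda3(r_b^2+r_br_c+r_c^2)\Big],\qquad M_b-U=\frac{r_b^3}{r_c^3-r_b^3}\,(M_c-M_b). \tag{3.9}$$

Equations (3.8) and (3.9) prove part (a).

**Step 3.** By (3.9), equality anywhere in (1.3) or (1.4) means $M_b=M_c$. In that case $m(t)\equiv M_b$, so $W=16\pi f(r)$. Here $f$ has mass parameter $M_b$ and is positive on $(r_b,r_c)$. We follow the rigidity argument of [16].

The integrand in (3.7) vanishes for almost every $t$. For these $t$, the mean curvature of $\Sigma_t$ is constant:

$$H=\frac{2\sqrt{f(r)}}{r}.$$

By the $C^1$ convergence in (F1), this holds weakly on all $\Sigma_t$ and $\Sigma_t^+$. They are smooth by elliptic regularity.

For $t>0$ there is no jump, since a jump would produce a piece with $H=0$. At $t=0$, the surface $\Sigma_0^+$ is connected and minimal, with area $A_b<A_c$. It is a leaf by Lemma 3, and (A) forces $\Sigma_0^+=\Sigma_b$. By the smooth start lemma [16, Lemma 2.4] and its use in [16, Section 8], the flow is classical for $0<t<T_*$.

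The metric on the swept region is $H^{-2}dt^2+g_t$, where $g_t$ is the metric of $\Sigma_t$. Since $\mathring h=0$, we have $g_t=e^tg_0$. Since $R=2\Lambda$ and $H$ depends only on $t$, the scalar curvature formula of Section 3.1 shows that $K$ is constant on each $\Sigma_t$. So the metric is

$$\frac{dr^2}{f(r)}+r^2g_{S^2},\qquad r_b\le r<r_c.$$

This region lies in $X$, because the inequality (3.2) is strict.

The normal geodesics reach $r=r_c$ at finite distance. They end on a totally geodesic immersed sphere of area $A_c$. As a limit of embedded spheres, it covers an embedded minimal surface. That surface is not a $\Sigma_j$, since $A_j<A_c$, so it lies in the interior of $X$. By the definition of $A_c$, the covering has degree one. Hence the sphere is a cosmological horizon. The converse in (b) follows from $f(r_b)=f(r_c)=0$.

It remains to prove (c). Write the SdS slice between consecutive black hole horizons as $dz^2+r(z)^2g_{S^2}$, with $r(0)=r_c$ and

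$$r'^2=f(r),\qquad r''=\frac{M}{r^2}-\frac{\Lambda r}{3}.$$

Here $r_b$ and $r_c$ denote the roots of $f$. Since $r''>0$ at $r=r_b$, (H1) holds.

The static potential $\psi=r'$ satisfies $\nabla^2\psi=\psi({\rm Ric}-\Lambda g)$ and $\Delta\psi=-\Lambda\psi$. On a connected closed minimal surface $\Gamma$ in the interior, with unit normal $\nu$, this gives $\Delta_\Gamma\psi=-{\rm Ric}(\nu,\nu)\psi$. The second variation of area in the direction $\psi\nu$ is therefore $-\int_\Gamma|h|^2\psi^2\le0$. If $\Gamma$ were stable, there would be two possibilities.

- $\psi\equiv0$ on $\Gamma$. Then $\Gamma=\{z=0\}$, which is unstable because $r''(0)<0$.
- $\psi$ is a first eigenfunction and vanishes nowhere. Then, at the maximum of $r$, the surface $\Gamma$ touches a strictly mean convex sphere from inside, which is impossible.

This proves (H2).

Extend $r(z)$ by the constant $r_b$ along the cylinders of $X_\ell$. Since $\Lambda/3<r_c^{-2}$, we have $r''+r/r_c^2\ge0$ everywhere. Sturm comparison gives $r(z)\ge r_c\cos(z/r_c)$ for $|z|\le\pi r_c/2$. So this part of $X_\ell$ maps onto the round 3-sphere of radius $r_c$ without increasing lengths, and diffeomorphically away from the poles.

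A non-contractible loop of cycles bounds a continuous family of sets that runs from some set to its complement. The image of one member therefore bisects the 3-sphere. By the isoperimetric inequality, its boundary has area at least $4\pi r_c^2$. Thus $A_c=w\ge4\pi r_c^2$ by (3.6), and $\{z=0\}$ has least area. This completes the proof of the Theorem. ∎

## 4. Discussions

We first return to the MFL. Let $M$ stand for either $M_b$ or $M_c$, and compare the given data with any SdS spacetime having parameters $(M_0,S_0,V_0)$. Equations (1.2), (3.8) and (3.9) give

$$M-M_0\ \ge\ \int_{(S_0,V_0)}^{(S,V)}\big(T_{\rm eff}\,dS-p_{\rm eff}\,dV\big)+\frac{r_b^3}{r_c^3-r_b^3}\,\mathcal E. \tag{4.1}$$

This is a finite form of the first law, with the sign of the Clausius inequality. The integral alone equals $M-M_0$ exactly when the region between the horizons is SdS. For a family of data passing through SdS, the non-negative function $M-U$ has a minimum there. Whenever $r_b$, $r_c$ and $\Lambda$ are differentiable along the family, its derivative vanishes, and we recover $\delta M=T_{\rm eff}\,\delta S-p_{\rm eff}\,\delta V$.

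Next consider the entropy at fixed $\Lambda$. For any $M\in[M_b,M_c]$, let $r_-\le r_+$ be the positive roots of $f$. From $r_b<\Lambda^{-1/2}$ and $M_b\le M$ we get $r_b\le r_-$. From $M_c\ge M$ we get $r_c\le r_+$. Hence

$$S\ \le\ S_{\rm SdS}(M,\Lambda)=\frac{3\pi}{\Lambda}-\pi r_-r_+\ <\ \frac{3\pi}{\Lambda}, \tag{4.2}$$

with equality in the first relation only for SdS. So the sum of the two horizon entropies has the maximum property expected of an entropy.

It was observed in [1] that $S_{\rm SdS}$ increases as the black hole loses mass. By (4.2), this evaporation sequence consists of the states of largest horizon entropy at each mass. No distribution of matter or distortion of the geometry within our class of data reaches the de Sitter value $3\pi/\Lambda$.

The result has three limitations. First, it compares initial data and makes no claim about the time evolution of $S$. Second, the proof uses only $R\ge2\Lambda$, so it applies also to maximal slices, but there the minimal surfaces need not be apparent horizons. Third, when several black holes are present, $S$ contains the area of only one of them, which may be the largest. We have not obtained a sharp inequality involving all their areas, or their charges and angular momenta.
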